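# A short proof of polynomial Sobolev bounds for the fractional cubic and Hartree equations on $\mathbb R^2$ and $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kapetanios–Rodrigo–Sohinger bounds on the growth of Sobolev norms for the defocusing fractional Schrödinger equation. It covers their full range of parameters and gives slightly smaller exponents. The argument consists of one integration by parts in time, the mean value theorem, and one integral in polar coordinates.

## 1. Introduction

Throughout,
$$d\in\{2,3\},\qquad d/4<\alpha\le1,\qquad s>d/2,$$
and $V$ is an even, nonnegative, finite measure on $\mathbb R^d$. We consider
$$i\partial_tu-(-\Delta)^\alpha u=F,\qquad F:=(V*|u|^2)u,\qquad u(0)=u_0\in H^s(\mathbb R^d).\tag{1}$$
This includes the Hartree equation ($V\in L^1$) and the cubic equation ($V=\delta_0$).

As in [KRS], $u\in C(\mathbb R;H^s)$ denotes the global solution given by the standard theory (see [HS, Di]). It conserves the mass $\|u\|_{L^2}^2$ and the energy
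$$\tfrac12\|(-\Delta)^{\alpha/2}u\|_{L^2}^2+\tfrac14\int(V*|u|^2)|u|^2\,dx .$$
Set
$$\kappa_*:=3\alpha-d+\min\Big\{\alpha,\frac{d-1}2\Big\}=\begin{cases}\frac32(2\alpha-1),&d=2,\\[2pt] 4\alpha-3,&d=3.\end{cases}$$

### Previous results

Kapetanios, Rodrigo and Sohinger [KRS, Theorems 1.1 and 1.2] proved, for $V\in L^1$ and for $V=\delta_0$, that
$$\|u(t)\|_{H^s}\le C(u_0)\,(1+|t|)^{s/\kappa_*+\varepsilon}\,\|u_0\|_{H^s}\tag{2}$$
for every $\varepsilon>0$, with $C$ continuous on $H^\alpha$. They use the upside-down $I$-method in $X^{s,b}$ spaces, a higher modified energy, and an angular resonance inequality. Wang [W, §9] also obtained polynomial bounds for the cubic equation with $\alpha<1$ by the upside-down $I$-method. One-dimensional results are due to Thirouin [Th] and to Erdoğan, Gürel and Tzirakis [EGT].

More is known when $\alpha=1$. Sohinger [So] obtained the exponent $4s/7+\varepsilon$ for the Hartree equation on $\mathbb R^2$. For the cubic equation, scattering gives uniform bounds [CKSTT, Do].

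### The result

**Theorem.** *Let $0<\kappa<\kappa_*$ and $\gamma=\max\{\frac12,\frac{s-\alpha}{\kappa}\}$. There is a continuous increasing function $K$, depending only on $d,\alpha,s,\kappa$ and $V(\mathbb R^d)$, such that for all $t\in\mathbb R$,*
$$\|u(t)\|_{H^s}\le K(\|u_0\|_{H^\alpha})\Big(\|u_0\|_{H^s}+(1+|t|)^{\gamma}\|u_0\|_{H^\alpha}\Big).$$

Since $s/\kappa_*>1/2$, the choice $\kappa=\kappa_*(s-\alpha)/s$ gives $\gamma=s/\kappa_*$. This is (2), even with $\varepsilon=0$. Any larger admissible $\kappa$ gives a strictly smaller exponent.

### What is new

The contribution is the proof. The improvement on (2) is a by-product, and we claim no priority for the exponent in the cubic case. Two observations shorten the argument.

1. A single function $g(\xi)$ bounds both the size and the total variation in time of $e^{it|\xi|^{2\alpha}}\hat u(t,\xi)$. Integration by parts therefore gains the factor $(1+|\Omega|)^{-1}$ in every four-wave interaction, where $\Omega$ is the resonance function. No modified energy or six-linear remainder has to be estimated.
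2. The Sobolev weight can be taken to be a power of $1+|\xi|^{2\alpha}$. The one-variable mean value theorem then bounds the symmetrized weight in terms of $\Omega$. No lower bound for $|\Omega|$ is needed.

The proof uses no $X^{s,b}$ spaces, $I$-operator, time cutoffs, dyadic decompositions or approximation by smooth solutions.

Several ingredients have classical origins. Iterating a local increment bound goes back to Bourgain [B1] and Staffilani [St]. Integration by parts in time is the mechanism behind normal forms [Sh]. Lemma 3 is a weighted version of the computation behind bilinear Strichartz estimates [B2], and its use with Cauchy–Schwarz is in the spirit of the frequency-restricted estimates of [COS]. Inequality (9) is modelled on Povzner's inequality in kinetic theory [P].

## 2. Notation and the standard local bound

We use the unitary Fourier transform and write
$$\langle\xi\rangle:=(1+|\xi|^{2\alpha})^{1/(2\alpha)},\qquad \|g\|_{(r)}:=\|\langle\xi\rangle^rg\|_{L^2},\qquad \|u\|_{H^r}:=\|\hat u\|_{(r)} .$$
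This Sobolev norm is equivalent to the usual one. Since $2\alpha>1$, we have $\langle\xi+\eta\rangle\le\langle\xi\rangle+\langle\eta\rangle$. Constants $c,C$, and those implicit in $\lesssim$, depend only on $d$, the fixed exponents and $V(\mathbb R^d)$.

The conservation laws, $V\ge0$ and the embedding $H^\alpha\subset L^4$ give
$$\sup_t\|u(t)\|_{H^\alpha}\le R:=\|u_0\|_{H^\alpha}\big(1+C\|u_0\|_{H^\alpha}\big).\tag{3}$$

We quote two classical estimates. They are used only for Lemma 1, which on its own yields just an exponential bound.

* **Product estimate** [T, Lemma A.8]. For $r\ge0$ and $f,h\in H^r\cap L^\infty$,
$$\|fh\|_{H^r}\lesssim\|f\|_{L^\infty}\|h\|_{H^r}+\|f\|_{H^r}\|h\|_{L^\infty}.$$
* **Linear Strichartz estimate** ([COX]; see also [Di, §2]). If $2<p<\infty$ and $2/p+d/q=d/2$, then
$$\|e^{-it(-\Delta)^\alpha}f\|_{L^p_tL^q_x}\lesssim\|f\|_{H^{2(1-\alpha)/p}}.$$

Since $\alpha>d/4$, we can fix $p>2$ so close to $2$ that
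$$\alpha>\frac d2-\frac{2\alpha}p=\frac dq+\frac{2(1-\alpha)}p.$$
The Sobolev embedding $W^{\sigma,q}\subset L^\infty$ for $\sigma>d/q$ then gives
$$\|e^{-it(-\Delta)^\alpha}f\|_{L^p_tL^\infty_x}\lesssim\|f\|_{H^\alpha}.\tag{4}$$

**Lemma 1.** *Let $T_0=c(1+R)^{-2p/(p-2)}$, with $c\in(0,1]$ sufficiently small. For $0\le r\le s$,*
$$\|u_0\|_{H^r}+\int_0^{T_0}\|F(t)\|_{H^r}\,dt\lesssim\|u_0\|_{H^r}.$$

*Proof.* Put
$$Y_r(t)=\|u_0\|_{H^r}+\int_0^t\|F\|_{H^r}\,dt',\qquad A(t)=\int_0^t\|u\|_{L^\infty}^2\,dt'.$$
Both are finite and $C^1$, because $s>d/2$. Convolution with $V$ is bounded on $H^r$ and on $L^\infty$. The product estimate and Duhamel's formula therefore give
$$Y_r'\lesssim\|u\|_{L^\infty}^2\|u\|_{H^r}\le A'\,Y_r .$$
Hence $Y_r(t)\le e^{CA(t)}\|u_0\|_{H^r}$, and it suffices to show that $A(T_0)\le1$.

For $t\le T_0$, Hölder's inequality, Duhamel's formula and (4) give
$$A(t)\le t^{1-2/p}\|u\|^2_{L^p([0,t];L^\infty)}\lesssim t^{1-2/p}\,Y_\alpha(t)^2\le c^{1-2/p}e^{2CA(t)}.$$
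If $c$ is small, this excludes $A(t)=1$. Since $A$ is continuous and $A(0)=0$, we get $A(T_0)<1$. ∎

## 3. One integration by parts

Define
$$g(\xi):=|\hat u_0(\xi)|+\int_0^{T_0}|\hat F(t,\xi)|\,dt .$$
By Minkowski's inequality and Lemma 1,
$$\|g\|_{(r)}\lesssim\|u_0\|_{H^r}\qquad(0\le r\le s).\tag{5}$$
Duhamel's formula reads
$$w(t,\xi):=e^{it|\xi|^{2\alpha}}\hat u(t,\xi)=\hat u_0(\xi)-i\int_0^te^{it'|\xi|^{2\alpha}}\hat F(t',\xi)\,dt' .$$
So for almost every $\xi$, the function $w(\cdot,\xi)$ is absolutely continuous on $[0,T_0]$, and
$$\sup_{0\le t\le T_0}|w(t,\xi)|\le g(\xi),\qquad\int_0^{T_0}|\partial_tw(t,\xi)|\,dt\le g(\xi).\tag{6}$$

Let $\Gamma=\{\xi_1+\xi_2=\xi_3+\xi_4\}\subset(\mathbb R^d)^4$, equipped with Lebesgue measure in any three of the four variables. A subscript $j$ denotes evaluation at $\xi_j$, and $n_j:=\langle\xi_j\rangle$. Put
$$\Omega_s:=n_1^{2s}+n_2^{2s}-n_3^{2s}-n_4^{2s},$$
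$$\Omega:=n_1^{2\alpha}+n_2^{2\alpha}-n_3^{2\alpha}-n_4^{2\alpha}=|\xi_1|^{2\alpha}+|\xi_2|^{2\alpha}-|\xi_3|^{2\alpha}-|\xi_4|^{2\alpha}.$$

**Lemma 2.** *For $0\le T\le T_0$,*
$$\Big|\,\|u(T)\|_{H^s}^2-\|u_0\|_{H^s}^2\Big|\lesssim\Lambda(g):=\int_\Gamma\frac{|\Omega_s|}{1+|\Omega|}\,g_1g_2g_3g_4 .$$

*Proof.* The function $\nu(\xi)=\int e^{-ix\cdot\xi}\,dV(x)$ is real, even and bounded. Since $F\in C(\mathbb R;H^s)$, we may differentiate $\|u\|_{H^s}^2=\|w\|_{(s)}^2$ to get
$$\frac d{dt}\|u\|_{H^s}^2=2\operatorname{Im}\int\langle\xi\rangle^{2s}\hat F\,\overline{\hat u}\,d\xi=\frac2{(2\pi)^d}\int_\Gamma n_4^{2s}\,Q,$$
where
$$Q:=\nu(\xi_1-\xi_3)\operatorname{Im}\big(\hat u_1\hat u_2\overline{\hat u_3\hat u_4}\big).$$
These integrals converge absolutely, uniformly for $t\in[0,T_0]$. Indeed, $n_4^s\lesssim n_1^s+n_2^s+n_3^s$ and $s>d/2$, so
$$\int_\Gamma n_4^{2s}g_1g_2g_3g_4\lesssim\|g\|_{(s)}^2\|g\|_{L^1}^2<\infty.$$

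The permutation $(1\,2)(3\,4)$ of the variables preserves $Q$, and $(1\,3)(2\,4)$ changes its sign. We may therefore replace $n_4^{2s}$ by $-\Omega_s/4$. Writing $P=w_1w_2\overline{w_3w_4}$ and using Fubini's theorem, we obtain
$$\Big|\,\|u(T)\|_{H^s}^2-\|u_0\|_{H^s}^2\Big|\lesssim\int_\Gamma|\Omega_s|\,|J|,\qquad J:=\int_0^Te^{-it\Omega}P(t)\,dt .$$

Let $G=g_1g_2g_3g_4$. By (6), $|P|\le G$ and $\int_0^T|\partial_tP|\,dt\le4G$. Since $T\le1$, we have $|J|\le G$. Integrating by parts,
$$|\Omega|\,|J|\le|P(0)|+|P(T)|+\int_0^T|\partial_tP|\,dt\le6G .$$
Thus $|J|\le7G/(1+|\Omega|)$. ∎

## 4. The estimate for $\Lambda$

**Lemma 3.** *Let $0\le\beta<(d-1)/2$. Let $N\ge1$, $\lambda\in\mathbb R$ and $\zeta\in\mathbb R^d\setminus\{0\}$, and write $\xi'=2\zeta-\xi$. Then, uniformly in $N,\lambda,\zeta$,*
$$\int_{|\xi'|\le|\xi|\le N}\bigg(\frac{\langle\xi\rangle}{\langle\xi'\rangle}\bigg)^{2\beta}\frac{d\xi}{1+\big||\xi|^{2\alpha}+|\xi'|^{2\alpha}-\lambda\big|}\lesssim N^{d-2\alpha}\log(2N).$$

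*Proof.* Use polar coordinates about the midpoint: $\xi=\zeta+\rho\omega$ and $\xi'=\zeta-\rho\omega$, with $\rho>0$ and $|\omega|=1$. Let $\theta$ be the angle between $\omega$ and $\zeta$. We discard the null set where $\sin\theta=0$.

*The angular integral.* The components of $\xi'$ orthogonal to $\omega$ and to $\zeta$ have lengths $|\zeta|\sin\theta$ and $\rho\sin\theta$, respectively. Hence $|\xi|\le|\zeta|+\rho\le2|\xi'|/\sin\theta$, and so
$$\big(\langle\xi\rangle/\langle\xi'\rangle\big)^{2\beta}\le(2/\sin\theta)^{2\beta}.$$
The right side is integrable on $S^{d-1}$, because $2\beta<d-1$.

*The radial integral.* Fix $\omega$. The set $I=\{\rho>0:|\zeta\pm\rho\omega|\le N\}$ is a subinterval of $(0,N]$. The line $z=\zeta+\tau\omega$ misses the origin. For $|\tau|\le\rho\in I$ we have $|z|\le N$, and the function $\varphi(\tau)=|z|^{2\alpha}$ satisfies
$$\varphi''(\tau)=2\alpha|z|^{2\alpha-2}\Big(1-(2-2\alpha)\frac{(z\cdot\omega)^2}{|z|^2}\Big)\ge2\alpha(2\alpha-1)N^{2\alpha-2}.$$
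Therefore $\Phi(\rho):=\varphi(\rho)+\varphi(-\rho)=|\xi|^{2\alpha}+|\xi'|^{2\alpha}$ obeys
$$\Phi'(\rho)=\int_{-\rho}^{\rho}\varphi''(\tau)\,d\tau\gtrsim N^{2\alpha-2}\rho\ge N^{2\alpha-d}\rho^{d-1}\qquad(\rho\in I).$$
Substituting $y=\Phi(\rho)$ gives
$$\int_I\frac{\rho^{d-1}\,d\rho}{1+|\Phi(\rho)-\lambda|}\lesssim N^{d-2\alpha}\int_0^{2N^{2\alpha}}\frac{dy}{1+|y-\lambda|}\lesssim N^{d-2\alpha}\log(2N).$$
Multiplying by $(2/\sin\theta)^{2\beta}$ and integrating in $\omega$ finishes the proof. ∎

**Lemma 4.** *If $0<\kappa<\kappa_*$, then every measurable $g\ge0$ satisfies*
$$\Lambda(g)\lesssim\|g\|_{(s-\kappa/2)}^2\,\|g\|_{(\alpha)}^2 .$$

*Proof.* By the definition of $\kappa_*$, we can choose $0\le\beta<\min\{\alpha,(d-1)/2\}$ with $\kappa<3\alpha-d+\beta$. Then
$$\kappa<4\alpha-d\le2\alpha,\qquad\mu:=\alpha+\beta-\kappa>d-2\alpha.\tag{7}$$
Put $r=s-\kappa/2>0$, $f=\langle\xi\rangle^rg$ and $h=\langle\xi\rangle^\alpha g$. We must show that $\Lambda(g)\lesssim\|f\|_{L^2}^2\|h\|_{L^2}^2$.

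The integrand of $\Lambda$ is invariant under the permutations $(1\,2)$, $(3\,4)$ and $(1\,3)(2\,4)$. We may thus assume that $n_4$ is the smallest of the $n_j$ and that $n_2\le n_1$. On $\Gamma$, each $n_j$ is at most the sum of the other three, so
$$n_4\le n_2\le n_1,\qquad n_4\le n_3\le3n_1.\tag{8}$$
The mean value theorem for $x\mapsto x^{s/\alpha}$ gives
$$|\Omega_s|\lesssim n_1^{2s-2\alpha}\big(|n_1^{2\alpha}-n_3^{2\alpha}|+|n_2^{2\alpha}-n_4^{2\alpha}|\big)\le n_1^{2s-2\alpha}\big(|\Omega|+2n_2^{2\alpha}\big).\tag{9}$$
We split the set (8) into two regions.

**Region I: $|\Omega|\ge n_2^{2\alpha}$.** Write $\{2,3\}=\{j,k\}$ with $n_k\le n_j$. Then $n_1\le3n_j$ and $n_k,n_4\le n_1$. By (9) and $\kappa<2\alpha$,
$$\frac{|\Omega_s|}{1+|\Omega|}\lesssim n_1^{2r}\,n_1^{\kappa-2\alpha}\lesssim n_1^r\,n_j^r\,(n_kn_4)^{\kappa/2-\alpha}.$$
So the integrand is $\lesssim f_1f_jb_kb_4$, where $b=\langle\xi\rangle^{\kappa/2-2\alpha}h$. For each of the two choices of $j$, Cauchy–Schwarz in $\xi_1$ with $\xi_k,\xi_4$ fixed gives
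$$\int_\Gamma f_1f_jb_kb_4\le\|f\|_{L^2}^2\|b\|_{L^1}^2\lesssim\|f\|_{L^2}^2\|h\|_{L^2}^2 .$$
The last step uses $\langle\xi\rangle^{\kappa/2-2\alpha}\in L^2$, which holds by (7).

**Region II: $|\Omega|<n_2^{2\alpha}$.** Here $n_1^{2\alpha}<n_3^{2\alpha}+n_4^{2\alpha}\le2n_3^{2\alpha}$. Thus $n_1\le2n_3$, and by (8) the numbers $n_1$ and $n_3$ are comparable. By (9),
$$|\Omega_s|\,g_1g_2g_3g_4\lesssim n_1^{\kappa-2\alpha}\Big(\frac{n_2}{n_4}\Big)^{\alpha}f_1h_2f_3h_4\lesssim(n_1n_3)^{-\mu/2}\Big(\frac{n_3}{n_4}\Big)^{\beta}f_1h_2f_3h_4 .$$
In the second step we used $n_2\le n_1$ and $n_4^{-\alpha}\le n_4^{-\beta}$. By Cauchy–Schwarz, this region contributes at most a constant times
$$\bigg(\int_{\mathrm{II}}\frac{f_1^2h_2^2}{n_1^{\mu}}\,\frac{(n_3/n_4)^{2\beta}}{1+|\Omega|}\bigg)^{1/2}\bigg(\int_{\mathrm{II}}\frac{f_3^2h_4^2}{n_3^{\mu}}\,\frac1{1+|\Omega|}\bigg)^{1/2}.$$
We apply Lemma 3 to both integrals with $2\zeta=\xi_1+\xi_2=\xi_3+\xi_4$, which is nonzero almost everywhere.

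* In the first, fix $\xi_1,\xi_2$. Take $(\xi,\xi')=(\xi_3,\xi_4)$, $N=3n_1$ and $\lambda=|\xi_1|^{2\alpha}+|\xi_2|^{2\alpha}$.
* In the second, fix $\xi_3,\xi_4$. Take $(\xi,\xi')=(\xi_1,\xi_2)$, $N=2n_3$ and $\lambda=|\xi_3|^{2\alpha}+|\xi_4|^{2\alpha}$, with $0$ in place of $\beta$.

By (7), $N^{d-2\alpha}\log(2N)\lesssim N^\mu$. So each of the two integrals is $\lesssim\|f\|_{L^2}^2\|h\|_{L^2}^2$. ∎

## 5. Proof of the theorem

By (3), Lemmas 1 and 2 apply from any initial time $t_0$, with the same $T_0$. Together with Lemma 4 and (5), they give
$$\|u(t_0+T)\|_{H^s}^2\le\|u(t_0)\|_{H^s}^2+CR^2\|u(t_0)\|_{H^{s-\kappa/2}}^2\qquad(0\le T\le T_0).\tag{10}$$

Fix $t>0$, and let $m=\lceil t/T_0\rceil\le(1+t)/T_0$. Considering separately the cases $\langle\xi\rangle^\kappa\ge m$ and $\langle\xi\rangle^\kappa<m$, we find
$$\langle\xi\rangle^{2s-\kappa}\le m^{-1}\langle\xi\rangle^{2s}+m^{2\gamma-1}\langle\xi\rangle^{2\alpha},$$
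because $2\gamma-1=\max\{0,(2s-2\alpha-\kappa)/\kappa\}$. Hence, by (10) and (3), the numbers
$$Z_j:=\|u(jt/m)\|_{H^s}^2+m^{2\gamma}R^2\qquad(0\le j\le m)$$
satisfy $Z_{j+1}\le(1+CR^2/m)Z_j$ for $j<m$. It follows that
$$\|u(t)\|_{H^s}^2\le Z_m\le e^{CR^2}Z_0\le e^{CR^2}\Big(\|u_0\|_{H^s}^2+T_0^{-2\gamma}R^2(1+t)^{2\gamma}\Big).$$

Recall that $R=\|u_0\|_{H^\alpha}(1+C\|u_0\|_{H^\alpha})$ and $T_0=c(1+R)^{-2p/(p-2)}$. The last inequality is therefore the asserted bound for $t\ge0$, with $K$ continuous and increasing. For $t<0$, apply it to the solution $\overline{u(-t)}$. ∎

**Remark.** The sign of $V$ was used only in (3). The final inequality above therefore holds for any even, real, finite measure $V$ and any global $H^s$ solution with $\sup_t\|u(t)\|_{H^\alpha}\le R$. The constants then depend on the total variation of $V$.
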